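# Unobstructed associative submanifolds: a sharp vanishing theorem and transversality without torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayet proved that an associative submanifold with boundary in a coassociative submanifold is unobstructed if two curvature operators are pointwise positive. We replace these hypotheses by a single spectral inequality whose constant is optimal. We then show that no curvature hypothesis is needed after an arbitrarily small perturbation that keeps the $G_2$-structure torsion-free and the boundary condition coassociative, provided that the coassociative or the ambient domain has boundary. In particular, on the complement of a ball in any closed manifold with holonomy $G_2$, a small torsion-free perturbation makes every closed embedded associative unobstructed.

## 1. Introduction

Let $(M,\phi)$ be a connected 7-manifold with a torsion-free $G_2$-structure, not necessarily complete. Associatives $Y\subset M$ are always smooth, compact, connected and embedded. The boundary $\Sigma=\partial Y$, which may be empty, lies in the interior of a coassociative $X$.

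Let $\nu$ be the normal bundle of $Y$ and $n$ the inward unit normal of $\Sigma$ in $Y$. Write $TX|_\Sigma=T\Sigma\oplus\nu_X$ and $\nu|_\Sigma=\nu_X\oplus\mu_X$ orthogonally. Both $\nu_X$ and $\mu_X$ are complex line bundles under $n\times$.

Infinitesimal deformations of $Y$ are the solutions of
$$Ds:=\sum_i e_i\times\nabla_{e_i}s=0,\qquad s|_\Sigma\in\nu_X .$$
We denote their space by $\ker(D,\nu_X)$. By Gayet and Witt [GW], this problem is elliptic, with index
$$\operatorname{ind}(Y,X)=\sum_j\big(\deg\nu_X|_{\Sigma_j}+1-g(\Sigma_j)\big),$$
where the $\Sigma_j$ are the components of $\Sigma$. Its cokernel is
$$K(Y)=\{\psi\in\Gamma(\nu): D\psi=0,\ \psi|_\Sigma\in\mu_X\}.$$
We call $Y$ *unobstructed* if $K(Y)=0$. The moduli space $\mathcal M_{Y,X}$ is then smooth near $Y$, of dimension $\operatorname{ind}(Y,X)$.

### Previous results

Let $\mathcal R$ and $\mathcal A$ be Simons' operators on $\nu$. Thus $\mathcal Rs=\pi_\nu\sum R(e_i,s)e_i$ and $\mathcal A=A^tA$, where $A$ is the second fundamental form. For an orthonormal frame $v$, $w=n\times v$ of $T\Sigma$, put
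$$\mathcal D_{\mu_X}\psi=\pi_{\mu_X}(v\times\nabla_w\psi-w\times\nabla_v\psi).$$
This is a symmetric endomorphism of $\mu_X$.

**Theorem (Gayet [G1], [G2]).** *If $\mathcal R-\mathcal A>0$ and $\mathcal D_{\mu_X}>0$, then $Y$ is unobstructed.*

Gayet also treats totally geodesic $Y$ in flat manifolds and certain special Lagrangians. Moreno and Sá Earp [MS] extend the Bochner method for closed $Y$ to structures with torsion.

The known general results without curvature hypotheses give up one of the defining equations.

- Gayet [G2, Theorem 1.4] obtains smoothness near $Y$ by perturbing $X$ to a submanifold that is no longer coassociative. The perturbed moduli space may be empty.
- For closed $Y$, Gayet [G2, Theorem 1.2] perturbs $\phi$ among closed $G_2$-structures. Doan and Walpuski [DW] perturb it among coclosed ones. Both introduce torsion.

The reason given in [G2] and by Joyce [J, §2.5] is that, on closed manifolds, deformations preserving the equations form only finite-dimensional families.

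### New results

Let $\rho$ and $\rho_\partial$ be the pointwise lowest eigenvalues of $\mathcal R-\mathcal A$ and $\mathcal D_{\mu_X}$. For $f\in H^1(Y)$ put
$$Q_c(f)=\int_Y\big(c|df|^2+\rho f^2\big)+\int_\Sigma\rho_\partial f^2,\qquad \lambda=\inf_{\|f\|_{L^2}=1}Q_2(f).$$

**Theorem A.**

1. *If $\lambda>0$, then $Y$ is unobstructed. The same holds if $\lambda=0$ and $\mu_X$ is a nontrivial bundle.*
2. *The constant $2$ is optimal. There is a pair $(Y,X)$ of index $0$ in flat $\mathbb R^7$ such that $Q_c$ is positive definite for every $c>2$, but $Y$ is not isolated in $\mathcal M_{Y,X}$.*

Part 1 contains Gayet's theorem and allows either operator to have negative eigenvalues. In $\mathbb R^7$, where $\mathcal R-\mathcal A$ is never positive, it gives the following.

**Corollary.** *If $Y$ lies in a ball of radius $R$ in $\mathbb R^7$, with $\mathcal A<\frac{3}{2R^2}$ and $\mathcal D_{\mu_X}\ge\frac1R$, then $Y$ is unobstructed.*

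The next two theorems have no curvature hypothesis, and their perturbations preserve all the equations.

**Theorem B.** *Let $X$ be a compact coassociative, each of whose components has nonempty boundary. Let $\mathcal X$ be the Baire space of coassociative graphs over $X$ in a fixed normal tube, with the $C^\infty$ topology. The form $\phi$ is fixed.*

1. *For $X'$ in a residual subset of $\mathcal X$, every associative with nonempty boundary in the interior of $X'$ is unobstructed.*
2. *Let $Y$ be any associative with nonempty boundary in the interior of $X$ and $\operatorname{ind}(Y,X)\ge0$. Then $(Y,X)$ is a $C^\infty$ limit of pairs $(Y',X')$, where $X'$ is as in 1 and $Y'$ is an associative with boundary in $X'$.*

**Theorem C.** *Let $\Omega\subset M$ be a compact connected domain with smooth nonempty boundary. Assume one of the following:*

- *(a) $\partial\Omega$ is connected and $\pi_1(\partial\Omega)\to\pi_1(\Omega)$ is onto;*
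- *(b) $M$ has no nonzero local Killing field.*

*Let $X\subset\operatorname{int}\Omega$ be a closed coassociative, possibly empty.*

1. *There are pairs $(\phi',X')$ arbitrarily $C^\infty$-close to $(\phi|_\Omega,X)$, with $\phi'$ torsion-free on $\Omega$ and $X'$ coassociative for $\phi'$, such that every $\phi'$-associative in $\operatorname{int}\Omega$, closed or with boundary in $X'$, is unobstructed.*
2. *Given an associative $Y\subset\operatorname{int}\Omega$ with $\partial Y\subset X$ and $\operatorname{ind}(Y,X)\ge0$, the pair $(\phi',X')$ can be chosen to have such an associative arbitrarily $C^\infty$-close to $Y$.*

Condition (b) holds if $M$ is closed with holonomy $G_2$. Indeed, a local Killing field extends to the compact universal cover [N], is parallel by Bochner's theorem, and so vanishes. One may then take for $\Omega$ the complement of an arbitrarily small ball. Condition (a) holds for a tubular neighbourhood of any closed associative.

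The hypothesis $\operatorname{ind}\ge0$ is necessary in both theorems. Some boundary is also necessary. Gayet's example $T^2\times[0,\frac12]\subset T^7$ [G2, §1.1] shows that B(2) fails for closed $X$. The example $T^3\subset T^7$ shows that the conclusion of C(2) can fail on a closed ambient manifold.

**Credit for methods.** Theorem A(1) adapts Hijazi's conformal estimate, through the refined Kato inequality [CGH]; see Raulot [R] for spinors on manifolds with boundary. Theorems B and C use the duality method of Lax and Malgrange for Runge approximation. Theorem C relies on Donaldson's linear theory [D], and on continuation modulo diffeomorphisms as in Anderson's work on Einstein metrics [A]. The main new steps are Lemmas 5.2 and 6.5.

## 2. Preliminaries

For $a,b\in TY$ and $s\in\nu$,
$$a\times(b\times s)=-\langle a,b\rangle s-(a\times b)\times s. \tag{1}$$
We use the following facts from [G1]:
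$$\int_Y\langle Ds,s'\rangle-\langle s,Ds'\rangle=\int_\Sigma\langle s,n\times s'\rangle, \tag{2}$$
$$D^2=\nabla^*\nabla+\mathcal R-\mathcal A,\qquad \operatorname{tr}\mathcal D_{\mu_X}=2H. \tag{3}$$
Here $H$ is the mean curvature of $\Sigma$ in $Y$, equal to $1$ for the unit ball. Applying $n\times$ to $D\psi=0$ gives
$$\pi_{\mu_X}\nabla_n\psi=\mathcal D_{\mu_X}\psi\qquad(\psi\in K(Y)). \tag{4}$$
A solution of $Ds=0$ that vanishes on a nonempty open subset of $Y$ or of $\Sigma$ is zero. This is unique continuation for Dirac operators; in the second case, extend $s$ by zero across $\Sigma$. Our Laplacians are nonnegative.

The map $\tau\mapsto\iota_\tau\phi|_X$ identifies the normal bundle of $X$ with $\Lambda^2_+X$. The equation $\phi|_X=0$ then linearizes to $d\tau=0$ [M]. On a closed oriented 4-manifold, every exact 3-form equals $d\tau$ for a unique self-dual $\tau$ orthogonal to the harmonic forms.

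**Transversal symbols.** A distributional section supported on a submanifold $\{y=0\}$ is locally a unique finite sum
$$u=\sum_{|I|\le k}u_I(x)\otimes\partial_y^I\delta(y)$$
[H, Theorem 2.3.5]. We say that $u$ has *order at most $k$*. Its *$k$-symbol* is $u(\xi)=\sum_{|I|=k}u_I\xi^I$, a polynomial in the conormal vector $\xi$ with distributional coefficients. Bundle maps act pointwise on symbols. The $(k+1)$-symbols of $du$ and $d^*u$ are $\xi\wedge u(\xi)$ and $-\iota_\xi u(\xi)$.

## 3. Proof of Theorem A

### Vanishing

Let $0\ne\psi\in K(Y)$ and $h=(|\psi|^2+\varepsilon)^{1/2}$. In any orthonormal frame, $D\psi=0$ gives $|\nabla_1\psi|^2\le2(|\nabla_2\psi|^2+|\nabla_3\psi|^2)$. Taking $e_1$ parallel to $\nabla h$, we get $|\nabla\psi|^2\ge\frac32|dh|^2$. Hence
$$\langle\nabla\psi,\nabla(\psi/h)\rangle=\frac{|\nabla\psi|^2-|dh|^2}{h}\ge2|d\sqrt h|^2 .$$
Pair $D^2\psi=0$ with $\psi/h$ and integrate, using (3) and (4):
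$$0\ge\int_Y\Big(2|d\sqrt h|^2+\rho\frac{|\psi|^2}h\Big)+\int_\Sigma\rho_\partial\frac{|\psi|^2}h .$$
Let $\varepsilon\to0$. Weak lower semicontinuity shows that $f=|\psi|^{1/2}$ lies in $H^1$ and $Q_2(f)\le0$. Thus $\lambda\le0$.

If $\lambda=0$, then $f$ is a minimizer. It therefore solves $2\Delta f+\rho f=0$, with $2\partial_nf=\rho_\partial f$ on $\Sigma$. The coefficients are Lipschitz, so $f$ is $C^1$ on $Y$ and $C^2$ inside. The strong maximum principle and Hopf's lemma give $f>0$ on all of $Y$. So $\psi$ trivializes $\mu_X$. This proves part 1.

For a smooth function $u>0$, integration by parts gives
$$Q_2(f)=2\int_Yu^2|d(f/u)|^2+\int_Y\Big(\rho+\frac{2\Delta u}u\Big)f^2+\int_\Sigma\Big(\rho_\partial-\frac{2\partial_nu}u\Big)f^2. \tag{5}$$
For the Corollary, centre the ball at $0$ and take $u=(R^2+|x|^2)^{-1/2}$. Since $Y$ is minimal,
$$\frac{2\Delta u}{u}=\frac{6(R^2+|x^\perp|^2)}{(R^2+|x|^2)^2}\ge\frac3{2R^2},\qquad \frac{2\partial_nu}u\le\frac{2|x|}{R^2+|x|^2}\le\frac1R .$$
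So $\lambda>0$.

### Sharpness

Fix an associative plane $\mathbb R^3\subset\mathbb R^7$ and a unit normal $e$. Put $\varrho=(x_1^2+x_2^2)^{1/2}$. By the Cauchy–Kovalevskaya theorem there is a function $F_t(x)$, analytic in $(t,x)$ for small $t$ and for $x$ near the circle $\{\varrho=1,\ x_3=0\}$, such that
$$\operatorname{tr}\nabla^2F_t=\det\nabla^2F_t,\qquad F_t=0\ \text{ and }\ \partial_3F_t=t/\varrho\ \text{ on }\{x_3=0\}.$$
The graphs $L_t=\{x+\nabla F_t(x)\times e\}$ are special Lagrangian in $e^\perp\cong\mathbb C^3$ [HL, §III.2], hence associative.

By uniqueness, $F_0=0$, and $\partial_tF_t|_{t=0}$ is the harmonic function $G=\operatorname{arsinh}(x_3/\varrho)$. The normal velocity $s=\nabla G\times e$ is nowhere zero.

Let $Y\subset L_0$ be a thin round solid torus about the circle. Move it by the normal velocity of the family to obtain $Y_t\subset L_t$. The surfaces $\partial Y_t$ sweep out an analytic 3-manifold. The form $\phi$ vanishes on it, because $\phi(v,w,\cdot)=\langle n,\cdot\rangle$. By [HL, Theorem IV.4.3], it lies in a coassociative $X$.

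Thus $Y$ is not isolated in $\mathcal M_{Y,X}$. Since $s$ trivializes $\nu_X$ and $\Sigma$ is a torus, the index is $0$.

Put $u=1/|x|$ and $\psi=|x|^{-3}x\times e=-\nabla u\times e$. By (1), $D\psi=0$. We have $\langle\nabla G,x\rangle=0$, and along $\Sigma$ the vectors $\nabla G,n,x$ lie in one meridian plane. By (1), $\psi$ is therefore orthogonal to $s$ and $n\times s$ on $\Sigma$. So $\psi\in K(Y)$.

Again by (1), $\pi_{\mu_X}(n\times e)=|x|^{-2}\langle n,x\rangle\,x\times e$. Hence (4) gives
$$\mathcal D_{\mu_X}\psi=-\frac{2\langle x,n\rangle}{|x|^2}\psi=\frac{2\partial_nu}{u}\psi .$$
As the torus becomes thinner, this eigenvalue stays bounded while the trace $2H$ tends to $+\infty$. So $\rho_\partial=2\partial_nu/u$ for a thin torus.

Since $\rho=0$ and $\Delta u=0$, formula (5) gives
$$Q_c(f)=2\int_Yu^2|d(f/u)|^2+(c-2)\int_Y|df|^2 .$$
This is positive definite for $c>2$, because $u$ is not constant. ∎

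## 4. A transversality scheme

We treat Theorems B and C together. A *datum* is a pair $(\phi,X)$ with $\phi$ torsion-free and $X$ coassociative. An associative is *admissible* if it is of the kind considered in part 1 of the theorem in question.

### Linearization

The map $\Theta(\phi')=*_{\phi'}\phi'$ has derivative $*J$ at $\phi$, where $J=\frac43\pi_1+\pi_7-\pi_{27}$ on 3-forms. An embedding $f$ of $Y$ is $\phi'$-associative exactly when
$$\Theta(\phi')(f_*e_1,f_*e_2,f_*e_3,\cdot)=0. \tag{6}$$

A *velocity* is a pair $z=(\dot\phi,\tau)$, consisting of a 3-form and a normal field on $X$. By McLean's computation (see [G2, §2]), the linearized equations for $V\in\Gamma(TM|_Y)$ are
$$DV^\perp+(*J\dot\phi)(e_1,e_2,e_3,\cdot)=0,\qquad V-\tau\in TX\ \text{ along }\Sigma. \tag{7}$$
Define
$$P(\psi,z)=\int_Y(*J\dot\phi)(e_1,e_2,e_3,\psi)+\int_\Sigma\langle\tau,n\times\psi\rangle,$$
$$|z|_Y=\|\dot\phi\|_{C^3(Y)}+\|\tau\|_{C^3(\Sigma)}.$$
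These norms involve all components of $\dot\phi$ and $\tau$, but only derivatives along $Y$ and $\Sigma$ respectively.

Extend $\tau|_\Sigma$ over $Y$, and apply (2) and the elliptic estimate. This shows that (7) is solvable if and only if $P(\psi,z)=0$ for all $\psi\in K(Y)$. In that case there is a solution with
$$\|V\|_{C^1}\le C|z|_Y. \tag{8}$$

Let $(\phi_t,X_t)$ be a smooth family of data, with $t$ near $0\in\mathbb R^m$. It is *transverse* at $(Y,t)$ if no nonzero $\psi\in K(Y)$ pairs to zero under $P$ with all its velocities at $t$.

Near a transverse point, the pairs $(Y',t')$ with $Y'$ associative for the datum $t'$ form a finite-dimensional manifold $\mathcal U$. To see this, fix $X_t$ near $\Sigma$ by ambient diffeomorphisms. Parametrize nearby submanifolds by normal fields with boundary values in $\nu_X$, using a metric in which $X$ is totally geodesic, as in [K, §1.2]. Then apply the implicit function theorem to (6).

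The tangent space of $\mathcal U$ is given by (7), modulo reparametrizations of $Y$. The projection $p:\mathcal U\to\mathbb R^m$ satisfies
$$\ker dp=\ker(D,\nu_X),\qquad\operatorname{coker}dp\cong K(Y). \tag{9}$$

### Compact classes

We use Taubes' standard exhaustion. List the diffeomorphism types $Y_1,Y_2,\dots$ of compact connected 3-manifolds and give each a metric. Embed $M$ properly in a Euclidean space.

Let $\mathcal C_j$ consist of the admissible associatives that are images of maps $f:Y_i\to M$, with $i\le j$, satisfying
$$\|f\|_{C^{4,1}}\le j,\qquad |f(x)-f(x')|\ge d(x,x')/j .$$
We also require $\operatorname{dist}(\partial Y,\partial X)\ge1/j$ in Theorem B, and $\operatorname{dist}(Y,\partial\Omega)\ge1/j$ in Theorem C. Every admissible associative lies in some $\mathcal C_j$.

Suppose that data converge smoothly. By Arzelà–Ascoli and elliptic regularity up to the boundary, members of their classes $\mathcal C_j$ subconverge smoothly, as submanifolds, to a member of the limiting class. Elements of their cokernels with unit $L^2$ norm subconverge as well.

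Call a datum *$j$-regular* if all members of $\mathcal C_j$ are unobstructed. It follows that $j$-regularity is an open condition.

**Proposition 4.1.** *Let $\mathcal Z$ be a vector space of velocities at $(\phi,X)$. Assume:*

- *(I) Any $z_1,\dots,z_m\in\mathcal Z$ are the velocities at $t=0$ of a smooth family of data.*
- *(T0) If $Y$ is admissible and $0\ne\psi\in K(Y)$, then $P(\psi,\cdot)\not\equiv0$ on $\mathcal Z$.*
- *(T1) If also $0\ne s\in\ker(D,\nu_X)$, there is no constant $C$ with $|P(\psi,\nabla_sz)|\le C|z|_Y$ on $\mathcal Z$. Here $\nabla_sz=(\nabla_s\dot\phi,\nabla_s\tau)$.*

*Then:*

1. *For each $j$, some family from (I) contains $j$-regular data with $t$ arbitrarily small.*
2. *Suppose that $Y$ is admissible and obstructed, with $\operatorname{ind}(Y,X)\ge0$. Then some family from (I) has associatives $(Y',t)$ arbitrarily close to $(Y,0)$ with $\dim K(Y')<\dim K(Y)$.*

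*Proof.* **1.** The pairs $(Y,\psi)$ with $Y\in\mathcal C_j$, $\psi\in K(Y)$ and $\|\psi\|_{L^2}=1$ form a compact set. By (T0) and (I), some family is transverse at $(Y,0)$ for every $Y\in\mathcal C_j$. By compactness it is transverse at every member of $\mathcal C_j$ for all small $t$.

Cover the transverse points by countably many manifolds $\mathcal U$. Sard's theorem and (9) show that almost every small $t$ is $j$-regular.

**2.** Suppose not. By upper semicontinuity, $\dim K$ is then constant near $(Y,0)$ in every family from (I). So $p$ has constant rank near $(Y,0)$ whenever the family is transverse there.

Choose $0\ne\psi\in K(Y)$. Since the index is nonnegative, we can also choose $0\ne s\in\ker(D,\nu_X)$.

Let $\mathcal Z_0\subset\mathcal Z$ be the annihilator of $K(Y)$ under $P$. Take $z\in\mathcal Z_0$, and let $V$ satisfy (7) and (8). Choose a transverse family that has $z$ among its velocities.

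By the constant rank theorem, there is a two-parameter family of associative embeddings $f_{a,b}$, for data depending only on $b$, with the following first derivatives at the origin. The data have velocity $z$, and after reparametrization $\partial_af=s$ and $\partial_bf=V$. Put $U=\nabla_a\partial_bf$ at the origin.

Differentiate (6) in $b$ and then in $a$. This gives
$$DU^\perp+(*J\nabla_s\dot\phi)(e_1,e_2,e_3,\cdot)=O\big(\|V\|_{C^1}+\|\dot\phi\|_{C^0(Y)}\big).$$
In fixed tubular coordinates the moving coassociative is $y=b\,\tau(x)+O(b^2)$. Differentiating the boundary condition in the same way gives
$$U-\nabla_s\tau=O(|V|+|\tau|)\quad\text{modulo }TX,\ \text{along }\Sigma.$$
The implied constants depend only on $\phi,X,Y$ and $s$.

By (2), $\int_Y\langle DU^\perp,\psi\rangle=\int_\Sigma\langle U,n\times\psi\rangle$, and $n\times\psi$ is normal to $X$. Together with (8), these formulas give
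$$|P(\psi,\nabla_sz)|\le C|z|_Y\qquad(z\in\mathcal Z_0).$$
The subspace $\mathcal Z_0$ is cut out by finitely many functionals that are bounded with respect to $|\cdot|_Y$. So the same inequality, with a larger constant, holds on $\mathcal Z$. This contradicts (T1). ∎

## 5. Proof of Theorem B

Let $X$ now denote any element of $\mathcal X$. Let $\mathcal Z$ consist of the velocities $(0,\tau)$, where $\tau$ is a closed self-dual form on $X$, smooth up to $\partial X$.

Let $\hat X$ be the double of $X$, with a metric and orientation extending those of $X$. Every component of $\hat X$ meets the open set $\hat X\setminus X$.

**Lemma 5.1.** *Property (I) holds, with families in $\mathcal X$.*

*Proof.* Translate in the fibres of the tube so that $X$ is the zero section. Contraction with $\phi$ identifies the bundle with $\Lambda^2_+X$.

Let $m_r$ be multiplication by $r$ in the fibres. Since $\phi|_X=0$, the radial homotopy formula gives $\phi=d\kappa$ with
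$$m_r^*\kappa=r\kappa_0+O(r^2),$$
where $\kappa_0$ is the tautological 2-form. Extend $\kappa$ to a neighbourhood of the zero section of $\Lambda^2_+\hat X$, keeping this property. For this, take any extension and correct its first two Taylor coefficients in $r$.

The first-order operator $\sigma\mapsto\sigma^*d\kappa$ sends small self-dual forms on $\hat X$ to exact 3-forms. Its derivative at $0$ is $d$.

Extend the given forms $\tau_i$ arbitrarily to self-dual forms on $\hat X$, and put $\tau_t=\sum t_i\tau_i$. The inverse function theorem in Hölder spaces gives $\sigma_t=\tau_t+O(|t|^2)$ such that
$$\sigma_t^*d\kappa=d\tau_t,\qquad \sigma_t-\tau_t\perp\text{harmonic forms}.$$
This equation is overdetermined elliptic, so $\sigma_t$ is smooth in all variables. On $X$ we have $d\tau_t=0$, so the graph of $\sigma_t|_X$ is coassociative. ∎

**Lemma 5.2.** *Properties (T0) and (T1) hold.*

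*Proof.* Let $\omega$ be the self-dual form along $\Sigma$ corresponding to $n\times\psi$. Suppose that (T$q$) fails, where $q\in\{0,1\}$. Then all closed self-dual forms on $X$ are annihilated by the distribution
$$T(\tau)=\int_\Sigma\langle\tau,\omega\rangle\quad(q=0),\qquad T(\tau)=\int_\Sigma\langle\nabla_s\tau,\omega\rangle-S(\tau|_\Sigma)\quad(q=1).$$
Here $S$ is a distribution on $\Sigma$ supplied by the Hahn–Banach theorem. Thus $T$ is supported on $\Sigma$ and has order at most $q$. Its $q$-symbol is $\ell(\xi)\omega$, where $\ell=1$ or $\ell(\xi)=-\xi(s)$ respectively.

*Step 1: $T$ is the self-dual part of a closed current supported on $\Sigma$.* Since $T$ annihilates the harmonic self-dual forms of $\hat X$, Hodge theory gives $T=F^+$, where $F=da$ for a distributional 1-form $a$ on $\hat X$.

Let $\eta$ be a smooth 2-form supported in $\hat X\setminus X$. Choose a self-dual $\tau$ on $\hat X$ with $d\tau=d\eta$. Then $\tau|_X$ is closed, so
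$$0=T(\tau)=\int da\wedge\tau=\int da\wedge\eta .$$
Hence $F=0$ on $\hat X\setminus X$.

Off $\Sigma$, the form $F$ is closed and anti-self-dual, hence harmonic. The surface $\Sigma$ has codimension two, so it disconnects no component of $\hat X$. Aronszajn's unique continuation theorem shows that $F$ is supported on $\Sigma$.

*Step 2: no such current exists.* If a 2-form $\zeta$ on $\mathbb R^4$ satisfies $\xi\wedge\zeta=0$, then $|\xi|^2\zeta=2\,\xi\wedge\iota_\xi\zeta^+$. Since $dF=0$, this identity applies to the leading symbol of $F$. It shows that $F$ has order at most $q$, and that its $q$-symbol satisfies
$$|\xi|^2F(\xi)=2\ell(\xi)\,\xi\wedge\iota_\xi\omega. \tag{10}$$
In particular the coefficients of $F(\xi)$ are smooth, and (10) holds pointwise on $\Sigma$.

By unique continuation for $D$, there is a point of $\Sigma$ where $\omega\ne0$ and $\ell\ne0$. We have $\omega(v,w)=\langle n\times\psi,n\rangle=0$. So in a suitable orthonormal coframe with $e^3,e^4$ conormal, $\omega=c(e^{13}-e^{24})$ with $c\ne0$.

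The $e^{13}$ component of (10) says that $\xi_3^2+\xi_4^2$ divides $\ell(\xi)\xi_3^2$. This is impossible, since $\ell$ is nonzero and has degree at most one. ∎

By Proposition 4.1(1), the $j$-regular elements are open and dense in $\mathcal X$. Their intersection over $j$ is residual, which proves B(1).

For B(2), apply Proposition 4.1(2) at most $\dim K(Y)$ times. This produces an unobstructed pair arbitrarily close to $(Y,X)$. By the implicit function theorem, its associative persists under all sufficiently small changes of the coassociative. Now apply B(1). ∎

## 6. Proof of Theorem C

Let $\Omega^+\subset M$ be obtained from $\Omega$ by adding a thin closed collar. It satisfies (a) if $\Omega$ does.

### Donaldson's linear theory

The torsion-free equation for $\phi+d\alpha$ is
$$N(\alpha):=d^**\Theta(\phi+d\alpha)=0 .$$
Its linearization is the formally self-adjoint operator $L=d^*Jd$. Sections of $\Lambda^2_7$ are the forms $\iota_V\phi$, and $d\iota_V\phi=\mathcal L_V\phi$. We quote the following from [D, §2 and Theorem 1].

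- **(D1)** $L$ vanishes on sections of $\Lambda^2_7$. On sections of $\Lambda^2_{14}$, $L=-\Delta+\frac32\pi_{14}dd^*$. On 1-forms, $d^*\pi_{14}d=\frac23d^*d$.
- **(D2)** If $\phi'$ is a closed $G_2$-structure, then $*_{\phi'}d\Theta(\phi')$ lies in $\Lambda^2_{14}$ for $\phi'$.
- **(D3)** There is a finite-dimensional space $\mathcal H$ of smooth coclosed sections of $\Lambda^2_{14}$ over $\Omega^+$ with the following property. Every coclosed section $\zeta$ of $\Lambda^2_{14}$ that is $L^2$-orthogonal to $\mathcal H$ equals $\Delta\alpha=-L\alpha$ for a coclosed section $\alpha$ of $\Lambda^2_{14}$. If $\zeta$ is of class $H^k$, or smooth, then $\alpha$ is of class $H^{k+2}$, or smooth.

By (D1) and (D3), $L$ has closed range on $C^\infty(\Omega^+,\Lambda^2)$. The dual of this Fréchet space consists of the distributions on $M$ supported in $\Omega^+$. The closed range theorem therefore gives:

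- **(D4)** A distribution supported in $\Omega^+$ that annihilates all smooth solutions of $L\alpha=0$ on $\Omega^+$ equals $L\beta$ for some distribution $\beta$ supported in $\Omega^+$.

We also need a local gauge. Let $\beta$ be a distributional 2-form. On a small ball, solve $\Delta\zeta=\pi_{14}\beta$ and put $\beta'=\pi_{14}\beta-\frac32\pi_{14}dd^*\zeta$. By (D1), $d^*\beta'=0$. Moreover $\beta-\beta'$ is the sum of an exact form and a section of $\Lambda^2_7$. Hence
$$d\beta=d\beta'+\mathcal L_{V_0}\phi,\qquad \Delta\beta'=-L\beta \tag{11}$$
for some distributional vector field $V_0$.

**Lemma 6.1.** *Suppose that $L\beta=0$ on a connected open set $O$. Then the germs of distributional solutions $V$ of $\mathcal L_V\phi=d\beta$ form a covering space of $O$, possibly empty.*

*Proof.* The metric is Ricci-flat, hence analytic in harmonic coordinates, and the parallel form $\phi$ is analytic too. Apply (11) on a small convex coordinate ball. There $\beta'$ is harmonic, hence analytic, and it suffices to study the equation $\mathcal L_V\phi=d\beta'$.

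The tensor $h=\mathcal L_Vg$ is a pointwise linear function of $\mathcal L_V\phi$, so it is prescribed. The usual prolongation of the Killing equation reads
$$\nabla^2V=\mathrm{Rm}\cdot V+(\text{a linear expression in }\nabla h). \tag{12}$$
So solutions are smooth, and $(V,\nabla V)$ satisfies an inhomogeneous linear ODE along every curve.

Given a germ of a solution at any point of the ball, integrate this ODE along rays from that point. This extends the germ analytically to the whole ball. The extension is unique, and it solves the equation by the identity theorem. ∎

### Integrating infinitesimal deformations

**Lemma 6.2.** *Let $\gamma$ be a smooth 3-form on $\Omega^+$ such that $\zeta=d^*\gamma$ is a section of $\Lambda^2_{14}$. Then $\zeta=L\alpha$ for a smooth $\alpha$.*

*Proof.* The range of $L$ is closed. So it suffices to show that $\langle\beta,\zeta\rangle=0$ whenever $\beta$ is supported in $\Omega^+$ and $L\beta=0$ on $M$.

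The covering of Lemma 6.1 has the section $V=0$ over $M\setminus\Omega^+$. In case (b) it has only one sheet, since the difference of two solutions is a Killing field. In case (a), the section extends from an outer collar over $\Omega^+$ by the lifting criterion.

In both cases $d\beta=d\iota_V\phi$ with $V$ supported in $\Omega^+$. Therefore
$$\langle\beta,d^*\gamma\rangle=\langle\iota_V\phi,d^*\gamma\rangle=0,$$
because $\Lambda^2_7\perp\Lambda^2_{14}$. ∎

For a smooth 2-form $\alpha$, let $\tau(\alpha)$ be the self-dual form on $X$ that is orthogonal to the harmonic forms and satisfies $d\tau(\alpha)=-d\alpha|_X$. Put
$$z_\alpha=(d\alpha,\tau(\alpha)),\qquad\mathcal Z=\{z_\alpha:\alpha\in C^\infty(\Omega^+,\Lambda^2),\ L\alpha=0\}.$$

**Lemma 6.3.** *Property (I) holds, with families of data on $\operatorname{int}\Omega^+$.*

*Proof.* Fix $k\ge6$. Let $Z$ be the closed subspace of forms $\zeta\in H^k(\Omega^+,\Lambda^2)$ such that $*\zeta$ is closed and has zero cohomology class. Then $N$ maps a neighbourhood of $0$ in $H^{k+2}$ smoothly to $Z$. Let $\Pi$ be the orthogonal projection of $Z$ onto $Z_{14}=Z\cap\ker\pi_7$.

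*Step 1: for small $\alpha$, the equation $\Pi N(\alpha)=0$ implies $N(\alpha)=0$.* Nonzero elements of $\Lambda^2_7$ have rank six, so $\pi_7d^*d$ is strongly elliptic on $\Lambda^2_7$. Its Dirichlet problem is Fredholm. Hence $\pi_7:Z\to H^k(\Lambda^2_7)$ has range of finite codimension, and this range is closed. Thus
$$\|\zeta-\Pi\zeta\|_{H^k}\le C\|\pi_7\zeta\|_{H^k}\qquad(\zeta\in Z).$$
On the other hand, (D2) gives
$$\|\pi_7N(\alpha)\|_{H^k}\le C\|\alpha\|_{H^{k+2}}\|N(\alpha)\|_{H^k}.$$
These two inequalities prove the claim.

*Step 2: solving the projected equation.* Let $E$ be the space of coclosed $H^{k+2}$ sections of $\Lambda^2_{14}$. By (D3), $Z_{14}=L(E)+(\mathcal H\cap Z)$. By Lemma 6.2, there is a finite-dimensional space $E'$ of smooth forms with $L(E\oplus E')=Z_{14}$.

Let $\alpha_1,\dots,\alpha_m$ be smooth solutions of $L\alpha_i=0$. The implicit function theorem and Step 1 give solutions of $N(\alpha_t)=0$ of the form
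$$\alpha_t=\sum t_i\alpha_i+a_t+a'_t,\qquad (a_t,a'_t)\in E\oplus E',\quad (a_t,a_t')=O(|t|^2).$$
The form $a_t$ solves the quasilinear system $\pi_{14}N(\alpha_t)-\frac32\pi_{14}dd^*a_t=0$, whose principal part is close to $-\Delta$. So it is smooth in the interior, jointly with $t$. The structures $\phi_t=\phi+d\alpha_t$ are torsion-free.

*Step 3: moving $X$.* The restriction of $\phi_t$ to any graph over $X$ is exact. The implicit function theorem, applied to self-dual forms orthogonal to the harmonic ones, gives smooth $\phi_t$-coassociative graphs $X_t$. Their velocities are $\tau(\alpha_i)$. ∎

### Detecting the cokernel

**Lemma 6.4.** *Let $\Xi\subset(\mathbb R^7)^*$ be a subspace of dimension at least two. Let $\gamma:\Xi\to\Lambda^3$ be a homogeneous polynomial of degree $k\ge1$ with*
$$\xi\wedge\gamma(\xi)=0,\qquad\iota_\xi J\gamma(\xi)=0 .$$
*Then $\gamma(\xi)=\xi\wedge\iota_{v(\xi)}\phi$ for a homogeneous polynomial $v$ of degree $k-1$.*

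*Proof.* Fix $\xi\ne0$ and write $\gamma(\xi)=\xi\wedge a$. Put
$$a'=\pi_{14}a-\tfrac32|\xi|^{-2}\pi_{14}(\xi\wedge\iota_\xi\pi_{14}a).$$
The symbols of the identities (D1) give $\iota_\xi a'=0$ and $0=\iota_\xi J(\xi\wedge a)=-|\xi|^2a'$. So $\gamma(\xi)=\xi\wedge\iota_{v(\xi)}\phi$ for some vector $v(\xi)$.

The corresponding variation of the metric, $h=\xi\otimes v+v\otimes\xi$, is linear in $\gamma$. Hence it is polynomial in $\xi$. For any fixed vector $w$,
$$\xi(w)^2\,v=\xi(w)\,h(w,\cdot)-\tfrac12h(w,w)\,\xi$$
is then polynomial. Choose two vectors $w$ for which the linear forms $\xi(w)$ are independent on $\Xi$. Since these forms are coprime, $v$ is polynomial. ∎

The lemma is an equality of two finite-dimensional spaces of polynomials. It therefore remains true when the coefficients are distributions.

**Lemma 6.5.** *Properties (T0) and (T1) hold.*

*Proof.* Suppose that (T$q$) fails. Then all smooth solutions of $L\alpha=0$ on $\Omega^+$ are annihilated by
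$$T(\alpha)=P(\psi,z_\alpha)\quad(q=0),\qquad T(\alpha)=P(\psi,\nabla_sz_\alpha)-S(z_\alpha)\quad(q=1).$$
Here $S$, supplied by Hahn–Banach, is a functional on all velocities that is bounded with respect to $|\cdot|_Y$.

The distribution $T$ is supported on $Y\cup X$. Away from $X$ it has the form $T=d^*J\theta$, where $\theta$ is a distributional 3-form supported on $Y$, of order at most $q$. The $q$-symbol of $\theta$ is $\ell(\xi)\chi$, where
$$\chi=\iota_\psi\mathrm{vol}_\nu,\qquad \ell=1\ \ (q=0),\qquad \ell(\xi)=-\xi(s)\ \ (q=1).$$

No coassociative plane contains an associative plane, so $Y\setminus X$ is a nonempty open subset of $Y$. By unique continuation it contains a point where $\psi\ne0$ and $\ell\ne0$.

Near that point, choose a $G_2$-frame adapted to $TY\oplus\nu$. If $q=1$, take its first normal vector parallel to $s$. Let $(x,y)\in B=B^3\times B^4$ be the corresponding Fermi coordinates, with $B\cap X=\emptyset$ and $B\cap Y=\{y=0\}$. In this frame the symbols of $d$, of $d^*J$ and of $V\mapsto\mathcal L_V\phi$ have constant coefficients. We shrink $B$ when necessary.

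*Step 1: there is a distributional 3-form $\gamma$ on $B$, supported on $Y$, such that*
$$d\gamma=0,\qquad d^*J\gamma=d^*J\theta. \tag{13}$$

By (D4), $T=L\beta$ with $\beta$ supported in $\Omega^+$. The set $O=M\setminus(Y\cup X)$ is connected, and $L\beta=0$ on it. The covering of $O$ in Lemma 6.1 is nonempty, because $V=0$ is a solution outside $\Omega^+$.

Apply (11) on $B$. Since $B\setminus Y$ is simply connected, the covering has a section over it. So there is a smooth vector field $V$ on $B\setminus Y$ with $\mathcal L_V\phi=d\beta'$.

The distribution $\beta'$ has finite order and is harmonic off $Y$. By the standard kernel bounds for a parametrix of $\Delta$, each of its derivatives grows at most like a power of $1/|y|$. Integrating (12) along normal rays gives $|V|=O(|y|^{-r})$ for some integer $r$.

Test fields $\varphi$ supported off $Y$ satisfy $|\varphi|\le C|y|^r\|\varphi\|_{C^r}$. So $V$ extends to a distribution on $B$, by Hahn–Banach. Now $\gamma=d\beta'-\mathcal L_V\phi$ is supported on $Y$, and it satisfies (13) by (D1).

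*Step 2: reducing the order.* Suppose that $\gamma$ has order at most $k$, where $k>q$. By (13), its $k$-symbol satisfies the hypotheses of Lemma 6.4, with $\Xi$ the conormal space. Let $v$ be the resulting polynomial, and let $V_1=v(\partial_y)\delta(y)$.

Subtracting $\mathcal L_{V_1}\phi$ from $\gamma$ lowers the order and preserves (13). We may therefore assume that $\gamma$ has order at most $q$. Its $q$-symbol then satisfies
$$\xi\wedge\gamma(\xi)=0,\qquad \iota_\xi J\gamma(\xi)=\ell(\xi)\,\iota_\xi J\chi. \tag{14}$$

*Step 3: the contradiction.* If $q=0$, write $\gamma(\xi)=\gamma_0$.

If $q=1$, the right side of (14) vanishes on the three-dimensional space $\Xi=\{\xi_1=0\}$. Apply Lemma 6.4 on $\Xi$ and subtract one more Lie derivative. The symbol then vanishes on $\Xi$, so $\gamma(\xi)=\xi_1\gamma_0$.

In either case, the 3-form $\gamma_0$ has zero wedge product with four independent covectors. So $\gamma_0=0$. By (14), $\iota_\xi J\chi=0$ for every conormal $\xi$. Thus $J\chi$ is a multiple of $\mathrm{vol}_Y$.

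The linear map equal to $+1$ on $TY$ and $-1$ on $\nu$ belongs to $G_2$, so it commutes with $J$. It fixes $\mathrm{vol}_Y$ and sends $\chi$ to $-\chi$. Hence $J\chi=0$. Since $J$ is invertible, $\psi=0$ at the chosen point, a contradiction. ∎

### End of the proof

Proposition 4.1 now applies, and it produces data on $\operatorname{int}\Omega^+$. To iterate, replace $M$ by $\operatorname{int}\Omega^+$ and choose a thinner collar around $\Omega$.

Condition (a) is unaffected. Condition (b) survives small torsion-free perturbations. Otherwise, continuation along paths would give nonzero Killing fields on a fixed ball for a sequence of metrics converging to $g$. After normalizing their 1-jets at the centre, (12) would give a nonzero limiting Killing field for $g$.

For C(1), construct successively data that are $1$-regular, $2$-regular, and so on. Each $j$-regularity condition is open and depends only on $(\phi|_\Omega,X)$. Choose the successive perturbations so small that the data converge in $C^\infty$ on $\Omega$, and that the limit remains in each of these open sets. The limit is torsion-free and coassociative, it is as close to $(\phi,X)$ as we wish, and it is $j$-regular for every $j$.

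For C(2), first apply Proposition 4.1(2) finitely many times to obtain an unobstructed associative close to $Y$. It persists under all sufficiently small further perturbations. Then apply C(1). ∎
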